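\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\cop}{\mathsf{cop}}
\newcommand{\ptr}{\mathsf{ptr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\epsilon}
\newcommand{\oS}{\overline{S}}
\newcommand{\ophi}{\overline{\phi}}
\newcommand{\ochi}{\overline{\chi}}
\newcommand{\oF}{\overline{F}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\hot}{\mathbin{\hat{\otimes}}}
\newcommand{\Mod}{\mathscr{M}}
\newcommand{\Proj}{\mathscr{P}}
\newcommand{\YD}{{}^H_H\mathscr{YD}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cointl}{\smallint^{\mathsf{L}}}
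\newcommand{\cointr}{\smallint^{\mathsf{R}}}
\newcommand{\lcat}{\lambda^{\mathsf{cat}}}
\newcommand{\tr}{\mathsf{t}}

\title[Cointegrals without the cointegral equation]
{Cointegrals on quasi-Hopf algebras without the cointegral equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a finite-dimensional quasi-Hopf algebra over a field. Shibata and
Shimizu expressed three objects in terms of cointegrals on $H$: the
categorical cointegrals of the category of $H$-modules, the Frobenius
structure of the adjoint algebra, and the twisted module traces on projective
$H$-modules. We give short proofs of all three results in their original
generality. The coaction that defines cointegrals is never computed; we use
only its compatibility with the evaluation morphism.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Several parts of the integral theory of Hopf algebras have counterparts for a
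finite tensor category. Shimizu \cite{Shi19} defined categorical cointegrals
by means of a right adjoint $R$ of the forgetful functor from the Drinfeld
center. He also showed that the algebra $\bA = R(\one)$ is Frobenius when the
category is unimodular \cite{Shi17}, extending a result of Ishii and Masuoka
\cite{IM14} on Hopf algebras. In another direction, modified traces on
projective modules over a pivotal Hopf algebra were identified with
symmetrized cointegrals in \cite{BBG18,FG18}.

Let $H$ be a finite-dimensional quasi-Hopf algebra over a field $k$, with
modular function $\mu$. The main results of Shibata and Shimizu
\cite[Theorems 6.4, 6.6 and 7.5]{SS20} describe these three objects through
the cointegrals of Hausser and Nill \cite{HN99}:
\begin{itemize}
\item[(A)] The space of categorical cointegrals is spanned by
  $\lcat(a) = \lambda(\alpha S^{-1}(a))$, where $\lambda$ is a non-zero right
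  cointegral (Theorem~\ref{thm:A}).
\item[(B)] If $H$ is unimodular, then $\bA$ is a commutative Frobenius algebra
  with Frobenius form $\lcat$, and its copairing is given by an explicit
  formula in an integral (Theorem~\ref{thm:B}).
\item[(C)] If $H$ has a pivotal element $g$, then the $\mu$-twisted module
  traces on projective modules correspond to the forms
  $h \mapsto \lambda(S^{-1}(gh))$, where $\lambda$ is a left cointegral
  (Theorem~\ref{thm:C}).
\end{itemize}

The proofs in \cite{SS20} start by computing the coaction of $H$ on its dual.
This turns the definition of a cointegral into an equation involving two
elements $U, V \in H \otimes H$ built from the Drinfeld twist, and that
equation is then brought into several equivalent forms. For (A), a left
adjoint of the forgetful functor is constructed and compared with $R$. For
(C), both sides of the module trace condition are computed on $H \otimes H$
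and matched with one form of the equation. Berger, Gainutdinov and Runkel gave
a similar proof of (C) for unimodular $H$ \cite{BGR20}, and they proved an
analogue of (A) for Hopf monads \cite{BGR21}; both papers work with the same
equation. Existence and uniqueness of twisted traces are also known in more
general categories \cite{GKP18,SS21}, but those results do not give the
formula in (C) for quasi-Hopf algebras.

In this paper, we prove (A), (B) and (C) without the cointegral equation. We
use the fundamental theorem of Hausser and Nill, on which the definition of a
cointegral rests, Schauenburg's description of the Drinfeld center, in which
(A) and (B) are stated, and a few standard identities listed in
Section~\ref{sec:qhopf}. No result of \cite{SS20} is used.

This paper is organized as follows. Sections~\ref{sec:prelim}
and~\ref{sec:qhopf} fix conventions. In Section~\ref{sec:int}, we evaluate the
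defining property of the dual coaction at an integral, which gives dual bases
for a cointegral at once (Lemma~\ref{lem:dual}). The formula is known
\cite{BC12,SS20}, but was derived there from the cointegral equation.

In Section~\ref{sec:cat}, we show that the substitution $m \mapsto m\beta S(b)$
turns the condition on a categorical cointegral into the colinearity of a map
to the dual of $H$. This proves (A). The condition that appears is a balancing
condition on a bilinear form, in the spirit of the cocentral forms of
\cite[Section 7]{HN99}. We then obtain (B) as in \cite{SS20}, by inverting the
map $\bA \to \bA^{\vee}$ with the help of the dual bases.

In Section~\ref{sec:trace}, we show that the trace of a morphism factored
through an integral is a pivotal partial trace (Lemma~\ref{lem:trace}). Both
inclusions of (C) follow formally. The lemma is modelled on Higman's relative
trace for symmetric algebras \cite{Bro09}, and the formal part adapts the
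argument of Geer, Kujawa and Patureau-Mirand \cite[Section 4]{GKP18}, with the
regular module in place of an indecomposable projective.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Duality in a monoidal category}

We write $\Phi \colon (X \otimes Y) \otimes Z \to X \otimes (Y \otimes Z)$ for
the associator of a monoidal category. If $X$ has a left dual
$(X^{\vee}, \ev, \coev)$, then morphisms $f \colon V \otimes X \to W$
correspond bijectively to their \emph{mates}
$f^{\sharp} \colon V \to W \otimes X^{\vee}$ by
\[
  f^{\sharp} = (f \otimes \id)\Phi^{-1}(\id \otimes \coev),
  \qquad
  f = (\id \otimes \ev)\Phi(f^{\sharp} \otimes \id).
\]
A right dual of $X$ is denoted by ${}^{\vee}\!X$, with evaluation
$\ev' \colon X \otimes {}^{\vee}\!X \to \one$.

\subsection{Duals of a coalgebra}

Let $(C, \Delta)$ be a coalgebra having both duals. Then $C^{\vee}$ is a left
$C$-comodule whose coaction $\rho$ is, by definition, the mate of
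$(\ev \otimes \id)\Phi^{-1}(\id \otimes \Delta)$. Let $(M, \rho_M)$ be a left
$C$-comodule, let $\psi \colon M \to C^{\vee}$ be a morphism, and put
$B = \ev(\psi \otimes \id)$. Then $\psi$ is colinear if and only if
\begin{equation}
  \label{eq:balanced}
  (\id_C \otimes B)\Phi(\rho_M \otimes \id_C)
  = (B \otimes \id_C)\Phi^{-1}(\id_M \otimes \Delta),
\end{equation}
because the mates of the two sides are $(\id \otimes \psi)\rho_M$ and
$\rho\psi$. Symmetrically, ${}^{\vee}C$ is a right $C$-comodule whose coaction
$\rho$ is defined by the following equality of morphisms
$C \otimes {}^{\vee}C \to C$:
\begin{equation}
  \label{eq:coaction}
  (\ev' \otimes \id_C)\Phi^{-1}(\id_C \otimes \rho)
  = (\id_C \otimes \ev')\Phi(\Delta \otimes \id).
\end{equation}

\section{Quasi-Hopf algebras}
\label{sec:qhopf}

\subsection{Notation}

From now on, $H = (H, \Delta, \ep, \phi, S, \alpha, \beta)$ is a
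finite-dimensional quasi-Hopf algebra \cite{Dri89} over a field $k$. Its
antipode is bijective \cite{BC03}, and we put $\oS = S^{-1}$. We write
$x = x_1 \otimes \dots \otimes x_n$ for $x \in H^{\otimes n}$, and
$\overline{x}_1 \otimes \dots \otimes \overline{x}_n$ for its inverse. Our
conventions are
$(\id \otimes \Delta)\Delta(h) = \phi \, (\Delta \otimes \id)\Delta(h) \, \phi^{-1}$,
$\ep(\alpha) = \ep(\beta) = 1$ and
\begin{equation}
  \label{eq:antipode}
  S(h_{(1)})\alpha h_{(2)} = \ep(h)\alpha, \quad
  h_{(1)}\beta S(h_{(2)}) = \ep(h)\beta, \quad
  \phi_1 \beta S(\phi_2)\alpha\phi_3 = 1.
\end{equation}
We recall that $\ep S = \ep$, and that applying $\ep$ to any leg of $\phi$
gives $1 \otimes 1$.

\subsection{Standard identities}

The facts in this subsection go back to \cite{Dri89} and are collected in
\cite[Section 2]{BC12}. The elements
\[
  p = \ophi_1 \otimes \ophi_2\beta S(\ophi_3), \qquad
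  q = \phi_1 \otimes \oS(\alpha\phi_3)\phi_2
\]
satisfy $q_1 \beta S(q_2) = 1$ and
\begin{gather}
  \label{eq:q}
  (1 \otimes \oS(h_{(2)})) \, q \, \Delta(h_{(1)}) = (h \otimes 1) \, q
  \qquad (h \in H), \\
  \label{eq:pq}
  \Delta(q_1) \, p \, (1 \otimes S(q_2)) = 1 \otimes 1.
\end{gather}
The quasi-Hopf algebra $H^{\cop}$ has antipode $\oS$. Its elements $p$ and $q$
are the flips of
\[
  p^{\mathsf{L}} = \phi_2\oS(\phi_1\beta) \otimes \phi_3, \qquad
  q^{\mathsf{L}} = S(\ophi_1)\alpha\ophi_2 \otimes \ophi_3.
\]
Define $\kappa, \chi \in H^{\otimes 4}$ by
\[
  \kappa = (1 \otimes \phi^{-1})(\id \otimes \id \otimes \Delta)(\phi), \qquad
  \chi = (\phi \otimes 1)(\Delta \otimes \id \otimes \id)(\phi^{-1}),
\]
and put
\[
  \mathsf{a} = S(\kappa_2)\alpha\kappa_3 \otimes S(\kappa_1)\alpha\kappa_4,
  \qquad
  \mathsf{b} = \ochi_1\beta S(\ochi_4) \otimes \ochi_2\beta S(\ochi_3).
\]
The \emph{Drinfeld twist} is the invertible element
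\begin{equation}
  \label{eq:F}
  F = S(p_{1(2)}) \, \mathsf{a}_1 \, p_{2(1)}
  \otimes S(p_{1(1)}) \, \mathsf{a}_2 \, p_{2(2)}.
\end{equation}
It satisfies $\ep(F_1)F_2 = 1 = F_1\ep(F_2)$,
$F\Delta(S(h))F^{-1} = S(h_{(2)}) \otimes S(h_{(1)})$ and
$\Delta(\beta)F^{-1} = \mathsf{b}$. The last two equations together give
\begin{equation}
  \label{eq:betaS}
  \Delta(\beta S(h)) F^{-1}
  = \ochi_1\beta S(h_{(2)}\ochi_4) \otimes \ochi_2\beta S(h_{(1)}\ochi_3).
\end{equation}

\subsection{Modules and bimodules}

The associator of the category ${}_H\Mod$ of left $H$-modules is the action of
$\phi$. Let $X$ be a finite-dimensional module with dual bases $\{x_i\}$ and
$\{x^i\}$; sums over $i$ are understood. Then $X^{\vee} = X^*$, with
$\langle h\xi, x \rangle = \langle \xi, S(h)x \rangle$,
$\ev(\xi \otimes x) = \langle \xi, \alpha x \rangle$ and
$\coev(1) = \beta x_i \otimes x^i$. Inserting the definitions of $p$ and $q$,
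we get
\begin{gather}
  \label{eq:mate1}
  f^{\sharp}(v) = f(p_1 v \otimes p_2 x_i) \otimes x^i, \\
  \label{eq:mate2}
  (\id \otimes \ev)\Phi((w \otimes \xi) \otimes x)
  = \langle \xi, S(q_2)x \rangle \, q_1 w.
\end{gather}

The category ${}_H\Mod_H$ of bimodules is monoidal as well. Its tensor product
$\hot$ is $\otimes_k$ with both actions given by $\Delta$, and its associator
is conjugation by $\phi$. We regard a left module as a bimodule on which $H$
acts from the right through $\ep$. The bimodule $H$ is a coalgebra in
${}_H\Mod_H$, and its left (right) comodules are the left (right)
\emph{quasi-Hopf bimodules}. Both duals of $H$ are $H^*$ as vector spaces,
with
\begin{align}
  \label{eq:ldual}
  H^{\vee} &: \quad
  \langle h \xi h', a \rangle = \langle \xi, S(h) a \oS(h') \rangle,
  & \ev(\xi \otimes a) &= \langle \xi, \alpha a \oS(\beta) \rangle, \\
  \label{eq:rdual}
  {}^{\vee}\!H &: \quad
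  \langle h \xi h', a \rangle = \langle \xi, \oS(h) a S(h') \rangle,
  & \ev'(a \otimes \xi) &= \langle \xi, \oS(\alpha) a \beta \rangle.
\end{align}
By Section~\ref{sec:prelim}, $H^{\vee}$ is a left and ${}^{\vee}\!H$ is a
right quasi-Hopf bimodule.

\section{Integral theory for quasi-Hopf algebras}
\label{sec:int}

\subsection{Integrals and cointegrals}

A \emph{left integral} is an element $\Lambda \in H$ with
$h\Lambda = \ep(h)\Lambda$ for all $h \in H$. The spaces $\cointl$ and
$\cointr$ of \emph{left} and \emph{right cointegrals} are the coinvariants of
${}^{\vee}\!H$ and $H^{\vee}$, respectively. A right cointegral on $H$ is the
same as a left cointegral on $H^{\cop}$. All that we need to know about these
spaces is contained in the following theorem.

\begin{theorem}[Hausser and Nill \cite{HN99}; see also {\cite[Section 3]{BC12}}]
  \label{thm:HN}
  \hfill
  \begin{enumerate}
  \item The functors $V \mapsto V \hot H$ and $V \mapsto H \hot V$, with the
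    coactions induced by $\Delta$, are equivalences from ${}_H\Mod$ to the
    categories of right and left quasi-Hopf bimodules, respectively.
  \item The left integrals form a one-dimensional space, so there is an algebra
    map $\mu \colon H \to k$ with $\Lambda h = \mu(h)\Lambda$ for all left
    integrals $\Lambda$.
  \item The spaces $\cointl$ and $\cointr$ are one-dimensional. If we let $H$
    act on them through $\mu$, then the following maps are isomorphisms of
    quasi-Hopf bimodules:
    \[
      \cointl \hot H \to {}^{\vee}\!H, \quad \lambda \otimes h \mapsto \lambda h,
      \qquad
      H \hot \cointr \to H^{\vee}, \quad h \otimes \lambda \mapsto \lambda h.
    \]
  \end{enumerate}
\end{theorem}

We call $\mu$ the \emph{modular function} and use the same letter for the
corresponding one-dimensional module. We say that $H$ is \emph{unimodular} if
$\mu = \ep$. We write $h \leftharpoonup \mu = \mu(h_{(1)})h_{(2)}$.

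Let $\lambda$ be a non-zero left cointegral. The bijectivity in Part (3) says
that the form $(a,b) \mapsto \lambda(ab)$ is non-degenerate. In particular,
$H$ is a Frobenius algebra and $\lambda$ does not vanish on a non-zero left
integral. Left linearity and colinearity at the element $\lambda \otimes 1$
say that
\begin{gather}
  \label{eq:nak}
  \lambda(\oS(h)a) = \lambda(a S(h \leftharpoonup \mu)) \qquad (a, h \in H), \\
  \label{eq:rholambda}
  \rho(\lambda) = \mu(\ophi_1) \, \lambda\ophi_2 \otimes \ophi_3.
\end{gather}
We also note that $\mu(\beta) \ne 0$ by \eqref{eq:antipode}.

\subsection{Dual bases}

\begin{lemma}
  \label{lem:dual}
  Let $\lambda$ be a left cointegral and $\Lambda$ a left integral such that
  $\mu(\beta)\lambda(\Lambda) = 1$, and put $\tL = q \, \Delta(\Lambda) \, p$.
  Then
  \[
    \lambda(h\tL_2) \, \oS(\tL_1) = h = \lambda(\oS(\tL_1)h) \, \tL_2
    \qquad (h \in H).
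  \]
\end{lemma}

\begin{proof}
  We evaluate \eqref{eq:coaction} at $\Lambda \otimes \lambda$. By
  \eqref{eq:rdual}, the right-hand side gives
  \[
    \phi_1\Lambda_{(1)}\ophi_1 \,
    \lambda\big(\oS(\phi_3)\oS(\alpha) \, \phi_2\Lambda_{(2)}\ophi_2 \,
    \beta S(\ophi_3)\big)
    = \tL_1 \lambda(\tL_2).
  \]
  On the left-hand side, $\Phi^{-1}$ multiplies by $\phi^{-1}$ from the left
  and by $\phi$ from the right. The first factor disappears because $\Lambda$
  is a left integral. Since $\Lambda\phi_1 = \mu(\phi_1)\Lambda$, equation
  \eqref{eq:rholambda} leaves
  \[
    \mu(\ophi_1\phi_1) \, \ev'(\Lambda \otimes \lambda\ophi_2\phi_2) \,
    \ophi_3\phi_3
    = \ev'(\Lambda \otimes \lambda) 1 = \mu(\beta)\lambda(\Lambda)1 = 1.
  \]
  Hence $\tL_1\lambda(\tL_2) = 1$. By \eqref{eq:q}, we have
  $\tL_1 \otimes h\tL_2 = S(h)\tL_1 \otimes \tL_2$, and therefore
  $\lambda(h\tL_2)\oS(\tL_1) = \oS(S(h)\tL_1)\lambda(\tL_2) = h$. This is the
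  first equation. It shows that $h' = \lambda(\oS(\tL_1)h)\tL_2$ satisfies
  $\lambda(ah') = \lambda(ah)$ for all $a \in H$, so $h' = h$ by
  non-degeneracy.
\end{proof}

\section{Categorical cointegrals}
\label{sec:cat}

\subsection{Yetter-Drinfeld modules}

We use Schauenburg's model $\YD$ of the Drinfeld center of ${}_H\Mod$
\cite{Sch02}, in the form in which (A) and (B) are stated in \cite{SS20}. An
object is a left $H$-module $V$ with a coaction
$\delta \colon V \to H \otimes V$, $v \mapsto v_{[-1]} \otimes v_{[0]}$,
subject to axioms that we shall not need. A morphism is an $H$-linear map
commuting with $\delta$. The unit object has $\delta(1) = \beta \otimes 1$,
and the half-braiding of $V$ is
\begin{equation}
  \label{eq:sigma}
  \sigma_{V,X}(v \otimes x)
  = q_{1(1)} v_{[-1]} S(q_2) x \otimes q_{1(2)} v_{[0]}.
\end{equation}

The forgetful functor has the cofree comodule functor $R$ as a right adjoint,
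with counit $\ep \otimes \id$. For $V \in {}_H\Mod$, let $M = H \hot V$ be the
left quasi-Hopf bimodule of Theorem~\ref{thm:HN}, with coaction
$\rho_M(m) = m_{(-1)} \otimes m_{(0)}$. Then $R(V)$ is the vector space $M$
with
\begin{equation}
  \label{eq:R}
  h \triangleright m = h_{(1)} m S(h_{(2)}), \qquad
  \delta(m) = \chi_1 m_{(-1)} \oF_1 S(\chi_4)
  \otimes \chi_2 m_{(0)} \oF_2 S(\chi_3).
\end{equation}
For $m = a \otimes v$, we have
$\rho_M(m) = \phi_1 a_{(1)} \otimes (\phi_2 a_{(2)} \otimes \phi_3 v)$. Thus
\eqref{eq:R} is the formula
$\delta(m) = \omega_1 a_{(1)} \omega_5 \otimes \omega_2 a_{(2)} \omega_4
\otimes \omega_3 v$ of \cite{SS20}, where
\[
  \omega = \chi_1\phi_1 \otimes \chi_{2(1)}\phi_2 \otimes \chi_{2(2)}\phi_3
  \otimes \oF_2 S(\chi_3) \otimes \oF_1 S(\chi_4).
\]

\subsection{Categorical cointegrals of ${}_H\Mod$}

\begin{definition}[\cite{Shi19,SS20}]
  A \emph{categorical cointegral} is a morphism $R(\mu) \to \one$ in $\YD$.
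  We identify $R(\mu)$ with $H$ as a vector space.
\end{definition}

\begin{theorem}
  \label{thm:A}
  For every $V \in {}_H\Mod$, we have $\YD(R(V), \one) \cong \Hom_H(V, \mu)$.
  The space of categorical cointegrals is one-dimensional and is spanned by
  \[
    \lcat(a) = \lambda(\alpha\oS(a)) \qquad (a \in H),
  \]
  where $\lambda$ is any non-zero right cointegral.
\end{theorem}

\begin{proof}
  Put $M = H \hot V$ and $Z = M \hot H$, and define
  \[
    \Gamma \colon Z \to R(V), \qquad m \otimes b \mapsto m\beta S(b).
  \]
  By \eqref{eq:antipode}, we have
  $\Gamma(hzh') = \ep(h') \, h \triangleright \Gamma(z)$. The map $\Gamma$ is
  surjective since $\Gamma(mq_1 \otimes q_2) = m$.

  Given a bimodule map $\psi \colon M \to H^{\vee}$, put
  $B = \ev(\psi \otimes \id)$ and $\ell(m) = \langle \psi(m), \alpha \rangle$.
  Then $B = \ell\Gamma$ by \eqref{eq:ldual}. Hence $\ell$ is $H$-linear on
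  $R(V)$, and it determines $\psi$. Conversely, if $\ell \colon R(V) \to \one$
  is $H$-linear, then $\ell\Gamma$ is a bimodule map, and its mate $\psi$ gives
  back $\ell$. So $\psi \mapsto \ell$ is a bijection. We claim that
  \emph{$\psi$ is colinear if and only if $\ell$ commutes with $\delta$.}

  Let $u, w \colon Z \to H$ be the left and the right side of
  \eqref{eq:balanced}, so that $\psi$ is colinear if and only if $u = w$. The
  bimodule $Z$ has the right coaction
  $\rho_Z = \Phi^{-1}(\id \otimes \Delta)$, written
  $z \mapsto z_{(0)} \otimes z_{(1)}$. For a bimodule map
  $\varphi \colon Z \to H$, we set
  \[
    \widehat{\varphi}(z) = \varphi(z_{(0)}) \, \beta \, S(z_{(1)}).
  \]
  This loses no information. Indeed, apply
  $z \otimes b \otimes c \mapsto \varphi(z)\beta S(b)\alpha c$ to the
  coassociativity law
  $\phi \cdot (\rho_Z \otimes \id)\rho_Z(z)
  = (\id \otimes \Delta)\rho_Z(z) \cdot \phi$. By \eqref{eq:antipode}, the
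  result is
  \[
    \phi_1 \, \widehat{\varphi}(z_{(0)}) \, S(\phi_2)\alpha\phi_3 \, z_{(1)}
    = \varphi(z).
  \]
  Thus $u = w$ if and only if $\widehat{u} = \widehat{w}$.

  The map $w = (B \otimes \id)\rho_Z$ is right colinear and satisfies
  $\ep w = B$. Hence
  \[
    \widehat{w}(z) = w(z)_{(1)} \, \beta \, S(w(z)_{(2)}) = B(z)\beta
    = \ell(\Gamma(z))\beta.
  \]
  By the naturality of $\Phi$, the map $(u \otimes \id)\rho_Z$ is
  $\rho_M \otimes \Delta$, followed by the reassociation
  $(H \hot M) \hot (H \hot H) \to (H \hot (M \hot H)) \hot H$, followed by $B$
  on the two middle factors. This reassociation is conjugation by $\chi$.
  Hence
  \begin{align*}
    \widehat{u}(m \otimes b)
    &= \chi_1 m_{(-1)}\ochi_1 \, \beta \, S(\chi_4 b_{(2)}\ochi_4) \;
       \ell\big(\chi_2 m_{(0)}\ochi_2 \, \beta \, S(\chi_3 b_{(1)}\ochi_3)\big) \\
    &= (\id \otimes \ell)\delta(m\beta S(b)),
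  \end{align*}
  where the second equality holds by \eqref{eq:R} and \eqref{eq:betaS}, since
  $\rho_M$ is right $H$-linear. As $\Gamma$ is surjective,
  $\widehat{u} = \widehat{w}$ means that
  $(\id \otimes \ell)\delta(m) = \ell(m)\beta$ for all $m \in M$. The claim is
  proved.

  By Theorem~\ref{thm:HN}, the colinear bimodule maps $\psi$ are exactly the
  maps $a \otimes v \mapsto \gamma(v) a$ with $\gamma \in \Hom_H(V, \cointr)$.
  For $V = \mu$, they are the multiples of $a \mapsto \lambda a$, and
  $\langle \lambda a, \alpha \rangle = \lambda(\alpha\oS(a))$ by
  \eqref{eq:ldual}.
\end{proof}

\subsection{Frobenius structure of the adjoint algebra}

The \emph{adjoint algebra} is $\bA = R(\one)$, with the algebra structure that
comes from the adjunction. As a vector space, $\bA = H$. Its multiplication
$\star$ is the unique morphism $\bA \otimes \bA \to \bA$ in $\YD$ such that
$\ep(a \star b) = \ep(a)\ep(b)$. The next lemma is known \cite{BCP05,SS20}; we
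include a proof to keep the argument independent of \cite{SS20}.

\begin{lemma}
  \label{lem:star}
  The algebra $\bA$ is commutative, and
  $a \star b = \kappa_1 a S(\kappa_2)\alpha\kappa_3 b S(\kappa_4)$.
\end{lemma}

\begin{proof}
  The naturality of $\sigma_{\bA,X}$ in $X$ gives
  $(\ep \otimes \ep)\sigma_{\bA,\bA} = \ep \otimes \ep$. Hence
  $\star \circ \sigma_{\bA,\bA} = \star$ by uniqueness.

  Let $X$ be the regular module and put $\pi = (\id \otimes \ep)\sigma_{\bA,X}$.
  Since $(\id \otimes \ep)\delta = \id$ on $\bA$, equation \eqref{eq:sigma}
  gives $\pi(a \otimes x) = q_1 a S(q_2) x$. By \eqref{eq:mate2}, the mate of
  $\pi$ is the injective $H$-linear map $\iota(a) = ax_i \otimes x^i$. Because
  $\star$ commutes with the half-braidings and $\ep$ is multiplicative, we have
  $\pi(\star \otimes \id) = \pi(\id \otimes \pi)\Phi$. In terms of mates,
  $\iota(a \star b)$ is obtained from $\iota(a) \otimes \iota(b)$ by
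  reassociating and applying $\ev$ to the two middle factors. The reassociation
  is the action of $\kappa$, so
  \[
    \iota(a \star b)
    = \langle \kappa_2 x^i, \alpha\kappa_3 b x_j \rangle \,
      \kappa_1 a x_i \otimes \kappa_4 x^j
    = \iota\big(\kappa_1 a S(\kappa_2)\alpha\kappa_3 b S(\kappa_4)\big).
    \qedhere
  \]
\end{proof}

\begin{theorem}
  \label{thm:B}
  Suppose that $H$ is unimodular. Let $\lambda$ be a right cointegral and
  $\Lambda$ a left integral with $\lambda(\Lambda) = 1$, and put
  $T = q^{\mathsf{L}}\Delta(\Lambda)p^{\mathsf{L}}$. Then $\bA$ is self-dual in
  $\YD$, with evaluation and coevaluation
  \[
    e(a \otimes b) = \lcat(a \star b), \qquad
    d(1) = \beta \triangleright S(\oF_2 T_1) \otimes T_2\oF_1.
  \]
  In particular, $\bA$ is a commutative Frobenius algebra in $\YD$ with
  Frobenius form $\lcat$.
\end{theorem}

\begin{proof}
  Equation \eqref{eq:nak} and Lemma~\ref{lem:dual}, applied to $H^{\cop}$, give
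  \begin{equation}
    \label{eq:cop}
    \lambda(a\oS(h)) = \lambda(S(h)a), \qquad \lambda(hT_1) \, T_2 = \oS(h).
  \end{equation}
  The first equation yields the rule
  $\lambda(c \, \oS(h a S(h'))) = \lambda(S(h) c h' \, \oS(a))$. By this rule
  and Lemma~\ref{lem:star}, we have
  $e(a \otimes b) = \lambda(\mathsf{a}_2\oS(a\mathsf{a}_1 b))$.

  The map $e$ is a morphism in $\YD$ by Theorem~\ref{thm:A}. The
  finite-dimensional objects of the center have duals, which are preserved by
  the forgetful functor. Hence the mate $\theta \colon \bA \to \bA^{\vee}$ of
  $e$ is also a morphism in $\YD$. By \eqref{eq:mate1}, the same rule and
  \eqref{eq:F},
  \[
    \langle \theta(a), b \rangle
    = e(p_1 \triangleright a \otimes p_2 \triangleright b)
    = \lambda(F_2\oS(aF_1 b)).
  \]
  Define $\theta'(\xi) = \langle \xi, S(\oF_2 T_1) \rangle \, T_2\oF_1$. Using
  the two equations of \eqref{eq:cop} in turn, we get
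  \begin{align*}
    \theta'\theta(a)
    &= \lambda\big(F_2\oF_2 T_1\oS(aF_1)\big) \, T_2\oF_1
     = \lambda\big(S(aF_1)F_2\oF_2 T_1\big) \, T_2\oF_1 \\
    &= \oS(F_2\oF_2) \, a \, F_1\oF_1 = a.
  \end{align*}
  By dimension, $\theta$ is an isomorphism with inverse $\theta'$. Thus $\bA$
  is self-dual with evaluation $\ev(\theta \otimes \id) = e$ and coevaluation
  $(\id \otimes \theta')\coev = d$.
\end{proof}

\section{Twisted module trace}
\label{sec:trace}

\subsection{Pivotal quasi-Hopf algebras}

In this section, all modules are finite-dimensional, and $H$ has a
\emph{pivotal element} $g$. This is an invertible element such that
$S^2(h) = ghg^{-1}$ and such that the maps $X \to X^{\vee\vee}$,
$x \mapsto \langle -, gx \rangle$, form a pivotal structure. The latter
condition amounts to
$\Delta(g) = \oF_1 S(F_2) g \otimes \oF_2 S(F_1) g$ \cite{BCT09}. The pivotal
structure gives a morphism
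\[
  \widetilde{\ev} \colon X \otimes X^{\vee} \to \one, \qquad
  x \otimes \xi \mapsto \langle \xi, S(\alpha) g x \rangle.
\]
The \emph{partial trace} of $f \colon V \otimes X \to W \otimes X$ is
\[
  \ptr_X(f) = (\id_W \otimes \widetilde{\ev}) \, \Phi \, f^{\sharp}
  \colon V \to W.
\]
As in any pivotal category, $\ptr_X$ is natural in $V$ and $W$, it is cyclic
in $X$, and
\begin{equation}
  \label{eq:iterate}
  \ptr_{X \otimes Y}(f) = \ptr_X\big(\ptr_Y(\Phi^{-1} f \Phi)\big).
\end{equation}

\subsection{Twisted traces on projective modules}

Let $\Proj$ be the category of projective modules, which is closed under
tensoring with any module. We identify $\mu \otimes P$ with the space $P$ on
which $h$ acts as $h \leftharpoonup \mu$.

\begin{definition}[\cite{FG18,SS20}]
  A \emph{$\mu$-twisted trace} on $\Proj$ is a family of linear maps
  $\tr_P \colon \Hom_H(P, \mu \otimes P) \to k$ ($P \in \Proj$) such that
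  $\tr_P(fa) = \tr_Q((\id_{\mu} \otimes a)f)$ for all $a \colon P \to Q$ and
  $f \colon Q \to \mu \otimes P$. It is a \emph{$\mu$-twisted module trace} if,
  in addition,
  \[
    \tr_{P \otimes V}(f) = \tr_P\big(\ptr_V(\Phi^{-1}f)\big)
  \]
  for all $P \in \Proj$, all modules $V$ and all
  $f \colon P \otimes V \to \mu \otimes (P \otimes V)$.
\end{definition}

The formula $\tr_H(f) = t(f(1))$ gives a linear bijection between
$\mu$-twisted traces $\tr$ and linear forms $t$ on $H$ satisfying
\begin{equation}
  \label{eq:sym}
  t(ab) = t((b \leftharpoonup \mu)a) \qquad (a, b \in H).
\end{equation}
This is the twisted Hattori-Stallings correspondence \cite{FG18}, and it
involves only the algebra structure of $H$ and the automorphism
$h \mapsto h \leftharpoonup \mu$. One recovers $\tr_P$ by choosing
$a_i \colon H \to P$ and $b_i \colon P \to H$ with $\sum_i a_i b_i = \id_P$,
and setting $\tr_P(f) = \sum_i \tr_H((\id_{\mu} \otimes b_i) f a_i)$.

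\subsection{Twisted module traces for quasi-Hopf algebras}

We fix a left cointegral $\lambda$ and a left integral $\Lambda$ with
$\mu(\beta)\lambda(\Lambda) = 1$, and set $t(h) = \lambda(\oS(gh))$. This form
satisfies \eqref{eq:sym}, since \eqref{eq:nak} gives
\[
  t(ab) = \lambda\big(\oS(ga) S(b \leftharpoonup \mu)\big)
  = \lambda\oS\big(S^2(b \leftharpoonup \mu) g a\big)
  = t((b \leftharpoonup \mu)a).
\]
Let $\tr$ be the corresponding $\mu$-twisted trace. For $P \in \Proj$, we
consider the injective $H$-linear map
\[
  j_P \colon P \to H \otimes P, \qquad x \mapsto \Lambda \otimes x.
\]
For a morphism $u \colon H \otimes P \to \mu \otimes P$, the partial trace
$\ptr_P(u)$ is a morphism $H \to \mu$. We denote its value at $1$ by
$[u] \in k$.

\begin{lemma}
  \label{lem:trace}
  We have $\tr_P(u j_P) = [u]$ for all $P \in \Proj$ and
  $u \colon H \otimes P \to \mu \otimes P$.
\end{lemma}

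\begin{proof}
  With $a_i$ and $b_i$ as above, put
  $u_i = (\id_{\mu} \otimes b_i) u (\id_H \otimes a_i)$. Then
  $\tr_P(uj_P) = \sum_i \tr_H(u_i j_H)$, and $[u] = \sum_i [u_i]$ by the
  cyclicity of the partial trace. So we may assume that $P = H$. The mate
  $u^{\sharp} \colon H \to (\mu \otimes H) \otimes H^{\vee}$ is determined by
  its value at $1$, which is arbitrary. By linearity, we may assume that
  $u^{\sharp}(1) = m \otimes \xi$ with $m \in H$ and $\xi \in H^*$.

  Put $c = \mu(q_1)q_2$. The definition of the partial trace gives
  \[
    [u] = \mu(\phi_1) \, \langle \xi, S(\alpha\phi_3) \, g \, \phi_2 m \rangle
    = \langle \xi, S^2(c) \, g m \rangle.
  \]
  On the other hand, \eqref{eq:mate2} gives
  $u(\Lambda \otimes 1) = \langle \xi, S(q_2\Lambda_{(2)}) \rangle \,
  ((q_1\Lambda_{(1)}) \leftharpoonup \mu) \, m$. Hence, by \eqref{eq:sym},
  \[
    \tr_H(uj_H)
    = t(m q_1\Lambda_{(1)}) \, \langle \xi, S(q_2\Lambda_{(2)}) \rangle.
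  \]
  Multiplying \eqref{eq:pq} by $q\Delta(\Lambda)$ from the left, we get
  $q\Delta(\Lambda) = \tL_1 \otimes \tL_2 S(c)$. By Lemma~\ref{lem:dual}, we
  have $t(m\tL_1)\tL_2 = \lambda(\oS(\tL_1)\oS(gm))\tL_2 = \oS(gm)$. Therefore
  \[
    \tr_H(uj_H) = \big\langle \xi, S\big(\oS(gm)S(c)\big) \big\rangle
    = \langle \xi, S^2(c) \, gm \rangle = [u]. \qedhere
  \]
\end{proof}

\begin{theorem}
  \label{thm:C}
  The bijection between $\mu$-twisted traces and linear forms satisfying
  \eqref{eq:sym} restricts to an isomorphism from the space of $\mu$-twisted
  module traces on $\Proj$ onto the space
  \[
    \{\, h \mapsto \lambda(\oS(gh)) \mid \lambda \in \cointl \,\}
  \]
  of $\mu$-symmetrized cointegrals.
\end{theorem}

\begin{proof}
  Since $\cointl$ is one-dimensional, it suffices to show that $\tr$ is a
  module trace and that every module trace is a multiple of $\tr$. As $H$ is a
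  Frobenius algebra, the projective module $\mu \otimes P$ is injective for
  each $P \in \Proj$. Hence every morphism $P \to \mu \otimes P$ has the form
  $uj_P$.

  Let $f = uj_{P \otimes V}$ be a morphism
  $P \otimes V \to \mu \otimes (P \otimes V)$, and put $u' = \Phi^{-1}u\Phi$.
  Then $\Phi^{-1}f = u'(j_P \otimes \id_V)$, and so
  $\ptr_V(\Phi^{-1}f) = \ptr_V(u') \, j_P$. By Lemma~\ref{lem:trace} and
  \eqref{eq:iterate},
  \[
    \tr_P\big(\ptr_V(\Phi^{-1}f)\big) = [\ptr_V(u')] = [u]
    = \tr_{P \otimes V}(f).
  \]
  Thus $\tr$ is a module trace.

  Conversely, let $\mathsf{s}$ be a $\mu$-twisted module trace, with linear
  form $s$. We regard $\Lambda$ as a morphism $\one \to H$, so that
  $j_P = \Lambda \otimes \id_P$. The cyclicity of $\mathsf{s}$, the module
  trace condition and the naturality of $\ptr_P$ give
  \[
    \mathsf{s}_P(uj_P)
    = \mathsf{s}_{H \otimes P}\big((\id_{\mu} \otimes j_P)u\big)
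    = \mathsf{s}_H\big((\id_{\mu} \otimes \Lambda)\ptr_P(u)\big)
    = s(\Lambda) \, [u].
  \]
  By Lemma~\ref{lem:trace}, we conclude that $\mathsf{s} = s(\Lambda)\,\tr$.
\end{proof}

\end{document}
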